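# Round-off and Reversibility Error invariant indicators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Reversibility Error (RE) invariants of Panichi and Turchetti and their round-off counterpart, the Reversibility Error Method (REM). For a vanishing random noise, the growth rate of the $k$-th RE invariant was conjectured to be set by the negative Lyapunov exponents among the last $k$. We first prove this on every regular orbit, in any dimension. We then replace the noise by deterministic rounding, in fixed or floating point. For non-resonant maps we identify the linear response to round-off. It is a Markov chain on a lattice, whose invariants have the same growth rates as those of RE. Our main result keeps the round-off amplitude $\epsilon$ finite. In almost every system of coordinates, for almost every chaotic orbit of a symplectic map, REM grows at the maximal Lyapunov exponent $\lambda_1$ up to any fixed fraction, less than one, of the saturation time $\lambda_1^{-1}\log(1/\epsilon)$. For general maps, $k$ runs with different word lengths give the $k$-th invariant on an explicit logarithmic time interval. Two Hamiltonian models show that neither the exceptional coordinates nor the restriction on time can be removed.

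## 1. Introduction

The stability of an orbit is measured by its Lyapunov exponents [2], which are usually computed from the tangent map [3]. One of the simplest indicators that avoids the tangent map is the Reversibility Error Method (REM). One iterates a map $n$ times in finite precision, iterates its inverse $n$ times, and measures the distance from the initial point. This test is used to detect chaos in symplectic maps and beam dynamics [4, 5], and to check algorithms of lattice field theory [6].

Panichi and Turchetti [1] model the round-off by independent random kicks. They take the linear response and propose the invariants of its covariance matrix as indicators. We recall their framework.

Throughout, $M$ is a $C^2$ diffeomorphism of the torus $\mathbb T^d$. We set $x_j=M^j(x)$, $A_j=DM(x_{j-1})$ and $L_j=A_j\cdots A_1$, with $L_0=I$.

**Definition 1.** The point $x$ is *regular*, with exponents $\lambda_1\ge\dots\ge\lambda_d$, if these numbers are the limits of $n^{-1}\log|L_nv|$ for the vectors $v$ of some basis, and $n^{-1}\log|\det L_n|\to\sum_a\lambda_a$. We write
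$$
\chi_a=-\lambda_{d+1-a},\qquad \gamma_a=\max(\chi_a,0),\qquad \Gamma_k=\gamma_1+\dots+\gamma_k,\qquad \lambda_+=\max(\lambda_1,0).
$$

By Oseledets' theorem [2], almost every point is regular, for any invariant probability measure.

**Definition 2.** The covariance matrices of the forward-then-backward (BF) and forward (F) processes are
$$
\Sigma^2_{BF,n}=\sum_{j=1}^n(L_j^TL_j)^{-1},\qquad \Sigma^2_{F,n}=L_n\Sigma^2_{BF,n}L_n^T .
$$
The *invariant* $I^{(k)}$ of a matrix is the $k$-th elementary symmetric function of its eigenvalues.

The central assertion of [1] is
$$
\lim_{n\to\infty}\frac1{2n}\log I^{(k)}_{BF,n}=\Gamma_k,\qquad
\lim_{n\to\infty}\frac1{2n}\log I^{(k)}_{F,n}=\sum_{a\le k}\max(\lambda_a,0). \tag{1.1}
$$
It is proved there for planar or symmetric linear flows and some explicit models, and is conjectured in general. The agreement of REM with this noise model is supported by numerical evidence, and REM is regarded as giving only the first invariant.

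The case $k=d$ of (1.1) is now known in control theory; see Shah and Tiomkin [7] and their references. Related bounds appear in data assimilation [8].

The rigorous study of round-off statistics goes back to Voevodin [9]. Vladimirov [10] proved that the forward errors of almost every linear map are independent and uniform, and studied the resulting loss of invertibility; see also [11, 12]. Guihéneuf and Monge [13] treat generic expanding circle maps. Their asymptotics hold for a fixed number of iterations as the grid is refined, and they observe numerically that these persist for logarithmic times. We know of no previous proof that REM grows at a Lyapunov rate.

The difficulty is the lower bound. The backward errors are determined by the forward ones and can cancel them. Some chaotic maps are exactly reversible on the grid [14].

We prove three results.

* **Theorem 1** establishes (1.1) for every $k$ on every regular orbit. This step is elementary.
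* **Theorem 2** determines the linear response to deterministic round-off in the given coordinates, for non-resonant maps. Its invariants again grow at the rates $\Gamma_k$.
* **Theorem 3**, the main result, gives the same rates at finite precision, in almost every system of coordinates. It holds for $n\le\tau\log(1/\epsilon)$ whenever $\tau\max(\lambda_1,2\gamma_1-\gamma_k)<1$.

The paper is organized as follows. Section 2 treats the noise-induced invariants. Section 3 introduces the round-off invariants and their linear response, and Section 4 gives their behaviour at finite precision. Section 5 examines two Hamiltonian models, and Section 6 contains the conclusions. Two technical lemmas are proved in the appendices.

## 2. Forward and Reversibility error invariant indicators

### 2.1 Regular orbits

Let $x$ be regular. We label the basis of Definition 1 so that $v_a$ has exponent $-\chi_a$, and denote the dual basis by $\ell_a$. For a given $n$, a displacement $\Xi\in\mathbb R^d$ and a unit vector $\alpha\in\mathbb R^d$, we put
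$$
c_a(\Xi)=e^{-n\gamma_a}\,\ell_a\cdot\Xi,\qquad \ell(\alpha)=\sum_a\alpha_ae^{-n\gamma_a}\ell_a .
$$
Thus $\alpha\cdot c(\Xi)=\ell(\alpha)\cdot\Xi$. The terms $o(N)$ below are uniform in $\alpha$ and in all times not exceeding $N$. The letters $C$ and $c$, without argument, denote positive constants that may change from line to line.

**Lemma 1.** *For $0\le i\le j\le n\le N$,*
$$
|L_jv_a|=e^{-\chi_aj+o(N)},\qquad |L_j^{-T}\ell_a|=e^{\chi_aj+o(N)}, \tag{2.1}
$$
$$
\|L_jL_i^{-1}\|\le e^{\lambda_+(j-i)+o(N)},\qquad \|L_iL_j^{-1}\|\le e^{\gamma_1(j-i)+o(N)}, \tag{2.2}
$$
$$
\max_{0\le j\le n}|L_j^{-T}\ell(\alpha)|=e^{o(N)} . \tag{2.3}
$$

*Proof.* The first estimate in (2.1) follows from the definition. The basis $L_j^{-T}\ell_a$ is dual to $L_jv_a$. Cramer's rule and Hadamard's inequality therefore give
$$
|L_jv_a|^{-1}\le|L_j^{-T}\ell_a|\le C\,|\det L_j|^{-1}\prod_{a'\ne a}|L_jv_{a'}|,
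$$
which proves the second. The identity $L_jL_i^{-1}=\sum_a(L_jv_a)(L_i^{-T}\ell_a)^T$, valid for all $i,j$, gives (2.2).

The upper bound in (2.3) follows from (2.1). For the lower bound, choose $a$ with $|\alpha_a|\ge d^{-1/2}$. Then
$$
|\alpha_a|e^{-n\gamma_a}=|L_j^{-T}\ell(\alpha)\cdot L_jv_a|\le|L_j^{-T}\ell(\alpha)|\,e^{-\chi_aj+o(N)}.
$$
Take $j=n$ if $\chi_a>0$, and $j=0$ otherwise. ∎

**Lemma 2.** *Let $\Sigma_n$ be symmetric matrices with $\ell(\alpha)\cdot\Sigma_n\ell(\alpha)=e^{o(n)}$, uniformly in $\alpha$. Then their ordered eigenvalues are $e^{2n\gamma_a+o(n)}$, and $I^{(k)}=e^{2n\Gamma_k+o(n)}$.*

*Proof.* Let $P$ have columns $\ell_a$, and let $G=\operatorname{diag}(e^{n\gamma_a})$. The hypothesis says that
$$
e^{-o(n)}G^2\le P^T\Sigma_nP\le e^{o(n)}G^2 \tag{2.4}
$$
as quadratic forms. Since $P$ is fixed, the min-max principle gives the eigenvalues. The invariant $I^{(k)}$ lies between the product of the $k$ largest eigenvalues and $\binom dk$ times that product. ∎

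### 2.2 The F and BF processes

**Theorem 1.** *Both limits (1.1) hold at every regular point, for $1\le k\le d$.*

*Proof.* We have $\ell\cdot\Sigma^2_{BF,n}\ell=\sum_{j=1}^n|L_j^{-T}\ell|^2$. Including the term $j=0$ changes this sum by a bounded factor. So (2.3) and Lemma 2 give the first limit.

Next write $L_n=V_n\operatorname{diag}(e^{-n\chi_a})P^T$, where $V_n$ has columns $e^{n\chi_a}L_nv_a$. By (2.1), $\|V_n^{\pm1}\|\le e^{o(n)}$. By (2.4), the eigenvalues of $\Sigma^2_{F,n}$ are $e^{2n(\gamma_a-\chi_a)+o(n)}$. Finally, $\gamma_a-\chi_a=\max(\lambda_{d+1-a},0)$. ∎

The theorem also covers flows with bounded Jacobian field, since the integrals defining their covariance matrices are comparable with the sums over integer times.

The Gibbs entropy $\frac12\log I^{(d)}_{BF,n}$ thus grows at the rate $\Gamma_d$. If $M$ preserves volume, $\Gamma_d$ is the sum of the positive exponents. By Pesin's formula [19], its integral is the Kolmogorov–Sinai entropy.

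## 3. Round-off induced reversibility error

### 3.1 The BF process with round-off

Let $Q=[-\frac12,\frac12)^d$, and let $[u]$ be the integer vector with $[u]-u\in Q$. For a word length $b$ we set $\epsilon=2^{-b}$, and we round $x\in[0,1)^d$ to
$$
R_b(x)=\epsilon D(x)\,[\epsilon^{-1}D(x)^{-1}x].
$$
In *fixed point*, $D=I$. In *floating point*, $D(x)$ is diagonal and its $i$-th entry is the largest power of 2 not exceeding the $i$-th coordinate of $x$. Zero coordinates are left unchanged, and underflow is ignored.

Let $\mathcal Z$ be the discontinuity set of $D$. It is empty in fixed point. In floating point it consists of the points with a coordinate equal to $0$ or to a power of 2, and its $\varrho$-neighbourhood has volume $O(\varrho\log(1/\varrho))$. All our results hold in both arithmetics.

**Definition 3.** The *computed BF process* is
$$
y_0=R_b(x),\qquad y_j=R_b(M(y_{j-1})),\qquad z_n=y_n,\qquad z_{j-1}=R_b(M^{-1}(z_j)).
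$$
Its displacement is $\Xi_{n,b}=(z_0-x)/\epsilon$, where we take the shortest representative of the difference. We put $REM_{n,b}=|\Xi_{n,b}|/\sqrt2$.

As in [1], each evaluation of the map is rounded once. Measuring the displacement from $y_0$ instead of $x$ changes $\Xi_{n,b}$ by at most $\sqrt d/2$.

**Definition 4.** Given word lengths $b_1<\dots<b_k$, the *$k$-th REM invariant* is the Gram determinant
$$
J^{(k)}_n=\det\big(\Xi_{n,b_s}\cdot\Xi_{n,b_{s'}}\big)_{s,s'\le k}.
$$
It equals the invariant $I^{(k)}$ of $\sum_s\Xi_{n,b_s}\Xi_{n,b_s}^T$. In particular $J_n^{(1)}=2\,REM_{n,b_1}^2$.

We now lift the orbits to $\mathbb R^d$. Let $\epsilon e_j$ and $\epsilon e_j'$ be the rounding errors made in computing $y_j$ and $z_j$, so that $|e_j|,|e'_j|\le\sqrt d/2$. Put $u_j=(y_j-x_j)/\epsilon$ and $w_j=(z_j-y_j)/\epsilon$.

Since $z_j=M(y_{j-1})+\epsilon(w_j+e_j)$, Taylor's formula gives
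$$
u_j=A_ju_{j-1}+e_j+O(\epsilon|u_{j-1}|^2),\qquad
w_{j-1}=A_j^{-1}(w_j+e_j)+e'_{j-1}+\rho_j, \tag{3.1}
$$
with $u_0=e_0$, $w_n=0$ and
$$
|\rho_j|\le C\epsilon\,(1+|u_{j-1}|+|w_j|)(1+|w_j|). \tag{3.2}
$$
The displacement is $\Xi=w_0+e_0$. Hence, for every $0\le j\le n$,
$$
\Xi=L_j^{-1}w_j+\sum_{i\le j}L_i^{-1}e_i+\sum_{i<j}L_i^{-1}(e_i'+\rho_{i+1}). \tag{3.3}
$$

Suppose that $D$ takes the same value $D_j$ at all the points rounded at time $j$. Then $w_j=D_j\delta_j$ with $\delta_j\in\mathbb Z^d$, and $e_j=D_j\xi_j$ with $\xi_j\in Q$. Rounding commutes with lattice translations, so
$$
\delta_{j-1}=\big[B_j(\delta_j+\xi_j)+D_{j-1}^{-1}\rho_j\big],\qquad B_j=D_{j-1}^{-1}A_j^{-1}D_j. \tag{3.4}
$$

### 3.2 The lattice chain

**Definition 5.** Let $\xi_0^*,\dots,\xi_n^*$ be independent and uniform in $Q$. The *lattice chain* and its displacement are
$$
\delta^*_n=0,\qquad \delta^*_{j-1}=[B_j(\delta^*_j+\xi^*_j)],\qquad \Xi_n^*=D_0(\delta_0^*+\xi_0^*).
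$$
Its backward errors are $\zeta_{j-1}=\delta^*_{j-1}-B_j(\delta^*_j+\xi^*_j)\in Q$.

This is Ulam's Markov approximation [15] of the inverse tangent maps. It satisfies (3.3) with $w_j=D_j\delta^*_j$, $e_j=D_j\xi^*_j$, $e'_j=D_j\zeta_j$ and $\rho_j=0$.

The chain differs from the noise model of [1], because the $\zeta_j$ are functions of the forward errors. For instance, the exact return $\delta_0^*=0$ has positive probability. The next result shows that such cancellations are rare in every direction.

**Proposition 1.** *Let $x$ be regular, and suppose that $\|D_j^{-1}\|\le N^{C_0}$ for $j\le n\le N$. Then $|c(\Xi_n^*)|\le e^{o(N)}$. Moreover, for every $\eta>0$ and all large $N$, uniformly in $n$ and $\alpha$,*
$$
\mathbb P\big(|\alpha\cdot c(\Xi_n^*)|\le e^{-\eta N}\big)\le e^{-\sqrt N}.
$$

*Proof.* Put $g_j=D_jL_j^{-T}\ell(\alpha)$ and $W_j=\|g_j\|_1$. By (3.3), for each $j$,
$$
\alpha\cdot c(\Xi^*_n)=g_j\cdot\delta^*_j+\sum_{i\le j}g_i\cdot\xi_i^*+\sum_{i<j}g_i\cdot\zeta_i. \tag{3.5}
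$$
By (2.3), $\max_jW_j=e^{o(N)}$. Taking $j=n$ in (3.5) proves the upper bound. For large $N$ we also have $\max_jW_j\ge e^{-\eta N/4}$. Since $g_j=B_j^Tg_{j-1}$, we have $W_j\le N^CW_{j-1}$.

**Case I: $W_0\ge e^{-\eta N/2}$.** Use (3.5) with $j=0$. The vector $\xi_0^*$ is independent of $\delta_0^*$, and some component of $g_0$ has modulus at least $W_0/d$. The probability is therefore at most $2d\,e^{-\eta N/2}$.

**Case II: $W_0<e^{-\eta N/2}$.** We select times as in Pliss' lemma [16]. Put $\beta=\eta/8$ and $\psi_j=\log W_j-\beta j$. Call $j$ a *record* if $\psi_j\ge-\eta N/2$ and $\psi_j\ge\psi_i$ for all $i\le j$.

The running maximum of $\psi_j$ rises from below $-\eta N/2$ to at least $-3\eta N/8$, by steps of at most $C\log N$. So there are at least $cN/\log N$ records. At a record,
$$
W_j\ge e^{-\eta N/2},\qquad W_i\le e^{-\beta(j-i)}W_j\quad(i\le j).
$$

Let $S=(1-e^{-\beta})^{-1}$ and $\varrho=1/(8S)$. Fix an integer $p$ with $Se^{-\beta p}\le1/8$. Let $\mathcal F_j$ be generated by $\xi^*_{j+1},\dots,\xi_n^*$, so that $\delta_j^*$ is $\mathcal F_j$-measurable.

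For a record $j\ge p$, let $s_j=\pm1$ be the sign of $g_j\cdot\delta_j^*$, with $s_j=1$ if this number is zero. Define the event
$$
E_j=\big\{s_j\,g_i\cdot\xi_i^*\ge(\tfrac12-\varrho)W_i\ \text{ for } j-p<i\le j\big\}\in\mathcal F_{j-p}.
$$
Each inequality holds when $\xi_i^*$ lies in a suitable corner cube of $Q$ of side $\varrho$. Thus $\mathbb P(E_j\mid\mathcal F_j)\ge\varrho^{dp}$.

We always have $|g_i\cdot\xi^*_i|,|g_i\cdot\zeta_i|\le W_i/2$. On $E_j$, for $j-p<i<j$, the forward error therefore offsets the backward error up to $\varrho W_i$, while the forward error at time $j$ is left over. By (3.5),
$$
s_j\,\alpha\cdot c(\Xi_n^*)\ge\frac{W_j}2-\varrho\sum_{i\le j}W_i-\sum_{i\le j-p}W_i\ge\frac{W_j}4>e^{-\eta N}.
$$

We can choose at least $cN/\log N$ records $j\ge p$ at mutual distances at least $p$. Conditioning successively from the latest one, the probability that none of their events occurs is at most $(1-\varrho^{dp})^{cN/\log N}$. This is at most $e^{-\sqrt N}$ for large $N$. ∎

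### 3.3 The linear response to round-off

**Definition 6.** The map $M$ is *non-resonant* if, for every $n$ and all $m_0,\dots,m_n\in\mathbb Z^d$ not all zero, $\sum_jL_j(x)^Tm_j\ne0$ for Lebesgue-almost every $x$.

For an analytic map this means that no nontrivial integer combination of the coordinates of its iterates is constant.

**Theorem 2.** *Let $M$ be non-resonant. For Lebesgue-almost every $x$ and every $n$, the empirical distribution of $\Xi_{n,1},\dots,\Xi_{n,B}$ converges, as $B\to\infty$, to the law of $\Xi_n^*$ with $D_j=D(x_j)$. Moreover,*
$$
\frac1B\sum_{b\le B}\Xi_{n,b}\Xi_{n,b}^T\longrightarrow\Sigma^2_{REM,n}:=\mathbb E\,\Xi_n^*\Xi_n^{*T}.
$$
*If $x$ is regular and $\|D(x_j)^{-1}\|$ grows at most polynomially, then*
$$
\lim_{n\to\infty}\frac1{2n}\log I^{(k)}(\Sigma^2_{REM,n})=\Gamma_k,\qquad 1\le k\le d.
$$
*These two conditions hold almost everywhere if $M$ preserves volume.*

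*Proof.* We first use Weyl's criterion, as is done in [10, 13]. For integer vectors $m_j$ not all zero, the map $x\mapsto\sum_jm_j\cdot x_j$ from $\mathbb T^d$ to $\mathbb T$ has nonzero gradient almost everywhere. Preimages of null sets under it are therefore null. By Borel's normal number theorem, $2^b\sum_jm_j\cdot x_j$ is equidistributed modulo 1 for almost every $x$.

Fix $x$ such that this holds for all choices of the $m_j$, and such that no $x_j$ lies in $\mathcal Z$. The matrices $D_j^{-1}$ have integer entries. By Weyl's criterion, $\theta=(2^bD_j^{-1}x_j)_{0\le j\le n}$ is equidistributed in $\mathbb T^{d(n+1)}$ as $b$ varies.

For fixed $n$, the vectors $u_j$ and $w_j$ are bounded in $b$. So (3.4) holds for large $b$, with $\rho_j=O(\epsilon)$. The forward errors satisfy $\xi_0\equiv-\theta_0$ and
$$
\xi_j\equiv-\theta_j-D_j^{-1}A_ju_{j-1}+O(\epsilon)\pmod{\mathbb Z^d},\qquad u_j=A_ju_{j-1}+D_j\xi_j+O(\epsilon).
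$$
Dropping all the $O(\epsilon)$ terms defines a map $\theta\mapsto\Psi(\theta)$ for the displacement. In this limiting recursion, $\xi_j$ is congruent to $-\theta_j$ plus a function of $\theta_0,\dots,\theta_{j-1}$. For uniform $\theta$, the $\xi_j$ are thus independent and uniform, and $\Psi(\theta)$ has the law of $\Xi^*_n$.

Let $U_\varrho$ be the open set of $\theta$ for which all forward and backward errors of the limiting recursion are at distance greater than $\varrho$ from $\partial Q$. Its measure tends to 1 as $\varrho\to0$. On $U_\varrho$, the map $\Psi$ is continuous, and $\Xi_{n,b}=\Psi(\theta)+O(\epsilon)$ for large $b$. Equidistribution gives the convergence in distribution. Boundedness gives the convergence of the second moments.

Proposition 1 with $N=n$ shows that $\mathbb E(\alpha\cdot c(\Xi_n^*))^2=e^{o(n)}$, uniformly in $\alpha$. Lemma 2 then gives the invariants. Finally, if $M$ preserves volume, the Borel–Cantelli lemma shows that almost everywhere all coordinates of $x_j$ exceed $j^{-2}$ for large $j$. ∎

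## 4. Asymptotic behaviour of the REM invariants at finite precision

### 4.1 Typical coordinates

To *compute in the coordinates $h$*, where $h$ is a diffeomorphism, means to apply Definition 3 to the map $hMh^{-1}$ and the point $h(x)$. The Lyapunov exponents are unchanged.

We specify "almost every $h$" by a probability measure, in the spirit of prevalence [18]. Fix $r\ge2$ and a smooth function $\phi$ that equals 1 on $[-1,1]^d$ and is supported in $(-2,2)^d$. Let
$$
h(x)=x+\sum_{m\ge m_0}\ \sum_{q\in(\mathbb Z/2^m\mathbb Z)^d}\omega_{m,q}\,\phi(2^mx-q), \tag{4.1}
$$
where the $\omega_{m,q}$ are independent and uniform in $[0,2^{-(r+1)m})^d$.

We have $\|h-\mathrm{id}\|_{C^r}\le C2^{-m_0}$. We fix $m_0$ large, so that every such $h$ is a $C^r$ diffeomorphism with $\|Dh-I\|\le1/2$. Once $h$ is chosen, the computation is deterministic.

**Definition 7.** The orbit of $x$ is *separated* if $\min_{0\le i<j\le N}\operatorname{dist}(x_i,x_j)\ge e^{-o(N)}$.

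**Theorem 3.** *Let $x$ be regular, $1\le k\le d$ and $\vartheta>0$. Let $\tau>0$ satisfy*
$$
\tau\kappa_k<1,\qquad \kappa_k=\max(\lambda_1,\,2\gamma_1-\gamma_k).
$$
*Put $\epsilon=2^{-b}$, $N=\lfloor\tau\log(1/\epsilon)\rfloor$ and $\Delta=\lceil\vartheta b\rceil$. Compute $J_n^{(k)}$ in the coordinates $h$, with word lengths $b_s=b+(s-1)\Delta$. The following hold as $b\to\infty$, uniformly for $0\le n\le N$.*

*(a) For every $h$ of the form (4.1), $\ \frac12\log J^{(k)}_n\le n\Gamma_k+o(N)$.*

*(b) If the orbit is separated, then for almost every $h$,*
$$
\tfrac12\log J^{(k)}_n=n\Gamma_k+o(N).
$$

In Sections 4.2 and 4.3, the symbols $A_j,L_j,v_a,\ell_a$ refer to $hMh^{-1}$. Thus $L_j$ is replaced by $Dh(x_j)L_jDh(x)^{-1}$, and $v_a$ by $Dh(x)v_a$. The estimates of Lemma 1, of (3.2) and of Proposition 1 are uniform in $h$. We define $\sigma>0$ by $2\sigma=1/\tau-\kappa_k$, so that
$$
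\epsilon\,e^{\kappa_kN}\le e^{-2\sigma N}. \tag{4.2}
$$

### 4.2 The remainder and the digits of the round-off

The first lemma is deterministic. It is proved in Appendix I.

**Lemma 3.** *For large $b$, every $h$, every word length at least $b$, and $j\le n\le N$,*
$$
|y_j-h(x_j)|+|z_j-h(x_j)|\le e^{-\sigma N},\qquad |\rho_j|\le e^{-\sigma N}e^{\gamma_k(n-j)}.
$$

Next we show that a change of coordinates acts on the round-off as a dither [17]. Assume that the orbit is separated. Take $m=\lfloor\theta N\rfloor$, where $\theta>0$ is so small that
$$
(r+1)m\le b,\qquad 2^{-m}\ge e^{-\sigma N/2}.
$$
For $j\le N$, let $q_j$ be an integer point nearest to $2^mx_j$. Let $U_j$ be the cube of centre $x_j$ and side $2^{-m}$.

The function $\phi(2^m\,\cdot-q_j)$ equals 1 on $U_j$. For large $b$, separation implies that it vanishes on $U_i$ for $i\ne j$. Write $\omega_j=\omega_{m,q_j}$, and let $h_0$ be $h$ with these $N+1$ coefficients set to zero. Then
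$$
h=h_0+\omega_j\quad\text{on }U_j. \tag{4.3}
$$

Let $\mathcal G$ be the event that $\operatorname{dist}(h_0(x_j),\mathcal Z)\ge N^{-4}$ for all $j\le N$. Each $h_0(x_j)$ has a uniformly bounded density, because some bump of level $m_0$ equals 1 at $x_j$. Hence
$$
\mathbb P(\mathcal G^c)=O(N^{-2}). \tag{4.4}
$$

We condition on a value of $h_0$ in $\mathcal G$. By Lemma 3, all the points computed at time $j$, before and after rounding, lie in $h(U_j)$, whatever the values of $\omega_0,\dots,\omega_N$. On that set $D$ is constant, equal to $D_j=D(h_0(x_j))$, and $\|D_j^{-1}\|\le2N^4$. So (3.4) applies.

By (4.3), the matrices $A_j$ and $B_j$ and the vectors $\ell_a$ depend only on $h_0$. Also $\|B_j^{\pm1}\|\le N^C$. Let $\xi_j^{(s)}$ be the forward errors for the word length $b_s$.

**Lemma 4.** *Conditionally on $h_0\in\mathcal G$, there are independent random vectors $\xi_j^{*(s)}$, for $j\le N$ and $s\le k$, uniform in $Q$, such that $\|\xi_j^{(s)}-\xi_j^{*(s)}\|_\infty\le2^{-\Delta}$. They are defined on an enlarged probability space.*

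*Proof.* For the run $s$, put $p_0=x$ and $p_j=M(h^{-1}(y_{j-1}))\in U_j$. By (4.3),
$$
y_j=R_{b_s}(h_0(p_j)+\omega_j),\qquad h^{-1}(y_j)=h_0^{-1}(y_j-\omega_j).
$$
By induction, $p_j$ and the errors before time $j$ depend only on $\omega_0,\dots,\omega_{j-1}$. Condition on these variables.

Since $(r+1)m\le b$, the point $t=-2^bD_j^{-1}\omega_j$ modulo $\mathbb Z^d$ is uniform on $\mathbb T^d$. Furthermore,
$$
\xi_j^{(s)}\equiv2^{(s-1)\Delta}t+t_s\pmod{\mathbb Z^d},
$$
where the vectors $t_s$ are fixed by the conditioning.

Divide $Q$ into half-open cells of side $2^{-\Delta}$. The value of $2^{s\Delta}t$ modulo $\mathbb Z^d$ determines all $\xi_j^{(s')}$ with $s'>s$. Given this value, $\xi_j^{(s)}$ is uniform on a coset of $2^{-\Delta}\mathbb Z^d/\mathbb Z^d$. Such a coset has exactly one point in each cell.

The cells containing the $\xi_j^{(s)}$ are therefore independent and uniformly distributed, over both $s$ and $j$. Choose each $\xi_j^{*(s)}$ uniformly in the corresponding cell, using independent auxiliary variables. ∎

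### 4.3 Proof of Theorem 3

Write $\Xi^{(s)}=\Xi_{n,b_s}$. By the Cauchy–Binet formula, $J_n^{(k)}$ is comparable, up to fixed constants, with the sum of the squared $k\times k$ minors of the matrix $(\ell_a\cdot\Xi^{(s)})$.

**Upper bound.** Use (3.3) with $j=n$. By (2.1) and Lemma 3,
$$
|\ell_a\cdot\Xi^{(s)}|\le e^{o(N)}\sum_{i\le n}e^{\chi_ai}\big(1+e^{\gamma_k(n-i)}\big)\le e^{n\max(\gamma_a,\gamma_k)+o(N)}.
$$
Every minor is therefore at most $e^{n\Gamma_k+o(N)}$. This proves (a).

**Comparison with the lattice chain.** Condition on $h_0\in\mathcal G$, and fix $n$ and $s$. Drive the lattice chain with the vectors $\xi_j^{*(s)}$ of Lemma 4, and call its displacement $\Xi^{*(s)}$. Let $j_0$ be the smallest $j\ge0$ with $\gamma_k(n-j)\le\sigma N/2$.

Suppose that $j>j_0$ and $\delta_j=\delta_j^*$. By Lemmas 3 and 4, the arguments of the roundings in (3.4) and Definition 5 differ by at most
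$$
N^C(2^{-\Delta}+e^{-\sigma N/2})\le e^{-cN}.
$$
Thus $\delta_{j-1}=\delta^*_{j-1}$, unless a component of $B_j(\delta_j^*+\xi_j^*)$ lies within $e^{-cN}$ of $\mathbb Z+\frac12$.

Each row of $B_j$ has an entry of modulus at least $N^{-C}$, and $\xi_j^*$ is uniform and independent of $\delta_j^*$. The exceptional event therefore has probability at most $N^Ce^{-cN}$. Starting from $\delta_n=\delta^*_n=0$, we obtain $\delta_{j_0}=\delta^*_{j_0}$ outside an event of exponentially small probability.

Assume this equality. If $j_0=0$, then $\Xi^{(s)}-\Xi^{*(s)}=D_0(\xi_0-\xi_0^*)$ is exponentially small.

If $j_0>0$, subtract the identities (3.3) for the two processes at $j=j_0$. Their first terms cancel. For $a\le k$, (2.1) gives $e^{-n\gamma_a}|L_i^{-T}\ell_a|\le e^{-\gamma_k(n-i)+o(N)}$. With Lemma 3, the remaining terms contribute to $c_a$ at most
$$
e^{o(N)}\big(e^{-\gamma_k(n-j_0)}+e^{-\sigma N}\big)\le e^{-\sigma N/2+o(N)}.
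$$

In both cases there is a constant $c_1>0$ such that, with conditional probability at least $1-e^{-c_1N}$,
$$
|c_a(\Xi^{(s)})-c_a(\Xi^{*(s)})|\le e^{-c_1N}\qquad(a,s\le k). \tag{4.5}
$$

**Lower bound.** Let $Y$ and $Y^*$ be the $k\times k$ matrices with entries $c_a(\Xi^{(s)})$ and $c_a(\Xi^{*(s)})$. The columns of $Y^*$ are independent.

Given the first $s-1$ columns, choose a unit vector $\alpha\in\mathbb R^k$ orthogonal to them, and extend it by zeros to $\mathbb R^d$. The distance of column $s$ from their span is at least $|\alpha\cdot c(\Xi^{*(s)})|$. By Proposition 1, for any $\eta>0$ and large $b$,
$$
|\det Y^*|\ge e^{-k\eta N}
$$
outside an event of probability at most $ke^{-\sqrt N}$.

The entries of $Y^*$ are at most $e^{o(N)}$. So (4.5) gives $|\det Y-\det Y^*|\le e^{-c_1N+o(N)}$. If $k\eta<c_1$, keeping only the minor with rows $1,\dots,k$ gives
$$
J_n^{(k)}\ge C^{-1}e^{2n\Gamma_k}(\det Y)^2\ge C^{-1}e^{2n\Gamma_k-2k\eta N}.
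$$

This inequality concerns $h$ alone. By (4.4), the probability that it fails for some $n\le N$ is at most
$$
O(N^{-2})+(N+1)\big(e^{-c_1N}+ke^{-\sqrt N}\big).
$$
This is summable in $b$. The Borel–Cantelli lemma, applied to a sequence $\eta\to0$, proves (b). ∎

### 4.4 Hamiltonian systems

The separation hypothesis holds for typical chaotic orbits. The following lemma is proved in Appendix II.

**Lemma 5.** *If $\mu$ is ergodic and has positive entropy, then $\mu$-almost every orbit is separated.*

**Corollary.** *Let $\mu$ be an ergodic measure of positive entropy. Alternatively, let $M$ preserve volume and let $\mu$ be the volume restricted to $\{\lambda_1>0\}$. Fix $\vartheta>0$. For almost every $h$, the conclusion of Theorem 3(b) holds at $\mu$-almost every $x$, for all $k$ and all admissible $\tau$.*

*In particular, if $M$ is symplectic, then at these points*
$$
\log REM_{n,b}=n\lambda_1+o(\log(1/\epsilon)),\qquad 0\le n\le\tau\log(1/\epsilon),
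$$
*for every $\tau<1/\lambda_1$.*

*Proof.* In the first case, apply Lemma 5, Theorem 3 with rational $\tau$, and Fubini's theorem.

In the second case, Ruelle's inequality [20] bounds the entropy of each ergodic component of the volume by the sum of its positive exponents. Pesin's formula [19] says that the integrals of these two quantities agree. So almost every component with $\lambda_1>0$ has positive entropy, and the same argument applies.

For symplectic maps the exponents come in opposite pairs, so $\kappa_1=\gamma_1=\lambda_1$. ∎

The torus is bounded, so $REM_{n,b}\le C/\epsilon$. The range of $\tau$ for $k=1$ is therefore optimal whenever $\gamma_1\ge\lambda_1$ and $\gamma_1>0$. This includes every chaotic orbit of a symplectic map.

At a regular point where all exponents vanish, Theorem 3(a) gives $REM_{n,b}\le\epsilon^{-o(1)}$ for every $\tau$. Thus REM distinguishes the two kinds of orbit.

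## 5. Two Hamiltonian models

**The standard map.** For an integer $\nu$, consider the recurrence
$$
t_{i+1}=\nu t_i-t_{i-1}+K\sin2\pi t_i\pmod1
$$
and the area-preserving map $M_1(t_0,t_1)=(t_1,t_2)$. For $\nu=2$ this is the standard map, written in two successive angles.

For $\nu=3$ and $2\pi|K|<1$, a tangent solution with $u_1\ge u_0>0$ satisfies $u_{i+1}\ge(2-2\pi|K|)u_i$. Hence $\lambda_1>0$ almost everywhere.

In fixed point, the term $K\sin2\pi t_i$ is rounded to the same number in both directions of time. So $z_0=y_0$ for every $n$, which is the exact reversibility of lattice maps [14]. Consequently Theorem 3(b) cannot hold for every $h$, and Theorem 2 needs a non-resonance hypothesis.

Now round only once every two steps, that is, take $M=M_1^2$. We claim that $M$ is non-resonant for every rational $K\ne0$.

By analyticity, it suffices to show that the gradient of a nontrivial integer combination $\sum_im_it_i$ does not vanish at the origin. There $\partial t_i/\partial t_1=P_i(\nu+2\pi K)$, where
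$$
P_0=0,\qquad P_1=1,\qquad P_{i+1}(X)=XP_i(X)-P_{i-1}(X).
$$
For $i\ge1$, the polynomial $P_i$ has integer coefficients and degree $i-1$. The number $\nu+2\pi K$ is transcendental. So a vanishing gradient forces $m_i=0$ for $i\ge1$, and then $m_0=0$. Theorem 2 therefore applies to $M$ in the given coordinates.

**A deformed cat map.** Let $\mathcal A$ be the cat map, with exponents $\pm\lambda$ and stable direction $v$. Put
$$
M=g\mathcal Ag^{-1},\qquad g(t_1,t_2)=(t_1,\,t_2+\sin2\pi t_1).
$$
Here $\Gamma_2=\lambda$ and $\kappa_2=2\lambda$. We show that Theorem 3 fails for $k=2$ when $1/2<\tau\lambda<1$.

Take a typical point $x=g(p)$ with $|\sin2\pi p_1|\ge1/2$. The curve $t\mapsto g(p+tv)$ has nonzero curvature at $t=0$. If $m_0$ is large, the same is true of $t\mapsto\Phi(p+tv)$ for $\Phi=h\circ g$. Its first two derivatives $\Phi',\Phi''$ at $t=0$ then form a basis.

Take $n=N$ and $\epsilon_s=2^{-b_s}$. The images under $\Phi^{-1}$ of the computed orbits are pseudo-orbits of the linear maps $\mathcal A^{\pm1}$, with errors $O(\epsilon_s)$. The unstable components are contracted in (3.3), so
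$$
\Phi^{-1}(z_0)-p=\epsilon_s\big(T_sv+O(1)\big)
$$
for some real $T_s$. By Theorem 3 with $k=1$, we have $|T_s|=e^{\lambda n+o(n)}$ for almost every $h$. Taylor's formula gives
$$
\Xi^{(s)}=T_s\Phi'+\tfrac12\epsilon_sT_s^2\,(\Phi''+o(1))+O(1).
$$

Here $\epsilon_sT_s\to0$. The quantity $\epsilon_1T_1^2$ exceeds both 1 and $\epsilon_2T_2^2$ by an exponentially large factor. The determinant of $\Xi^{(1)},\Xi^{(2)}$ is thus comparable with $\epsilon_1T_1^2T_2$, and
$$
\tfrac12\log J_n^{(2)}=3\lambda n-\log(1/\epsilon)+o(n).
$$
This exceeds $n\Gamma_2$ by a positive multiple of $n$. The shorter time range for the higher invariants is therefore necessary in general. In this example it comes from the curvature of the stable manifold.

## 6. Conclusions

We have proved the conjectured growth of the F and BF invariants and shown that deterministic round-off reproduces the BF rates. The round-off process has the following properties.

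* Its backward errors depend on its forward errors. For non-resonant maps, the linear response is the lattice chain.
* This dependence allows exact returns, but does not change any of the growth rates $\Gamma_k$.
* Runs with $k$ word lengths give the $k$-th invariant without the tangent map. For $k=d$ they give the growth rate of the Gibbs entropy.

The results have three limitations. They assume one rounding for each evaluation of the map. The finite-precision lower bound holds in almost every system of coordinates, and we do not prove it for a prescribed non-resonant map in its given coordinates. Finally, on orbits with vanishing exponents we obtain a subexponential bound, and not the power laws observed in [1].

## Appendix I. The remainder of the linear approximation

We prove Lemma 3. A word length larger than $b$ only decreases the remainders in (3.1), so we bound them using $\epsilon=2^{-b}$.

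Choose $\Theta=e^{o(N)}$, with $\Theta\ge N+2$, so that it dominates:

* the factors $e^{o(N)}$ in (2.2);
* the constants in (3.1) and (3.2);
* the quantities $|e_i|$ and $|A_i^{-1}e_i+e'_{i-1}|$.

Since $\kappa_k\ge\max(\lambda_+,\gamma_1)$, (4.2) shows that $\epsilon e^{\lambda_+N}$ and $\epsilon e^{\gamma_1N}$ tend to zero faster than any fixed power of $1/\Theta$.

**Forward orbit.** We claim that $|u_j|\le\Theta^4e^{\lambda_+j}$. This is true for $j=0$. If it holds before time $j$, the quadratic term in (3.1) at a step $i\le j$ is at most $\Theta^9\epsilon e^{2\lambda_+i}\le e^{\lambda_+i}$. Summing the recursion gives
$$
|u_j|\le\sum_{i\le j}\Theta e^{\lambda_+(j-i)}\big(\Theta+e^{\lambda_+i}\big)\le\Theta^4e^{\lambda_+j}.
$$

**Backward orbit.** We claim that $|w_j|\le\Theta^4e^{\gamma_1(n-j)}$. This is true for $j=n$. If it holds after time $j$, then (3.2) gives $|\rho_i|\le e^{\gamma_1(n-i)}$ for $i>j$. Hence
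$$
|w_j|\le\sum_{i=j+1}^n\Theta e^{\gamma_1(i-1-j)}\big(\Theta+e^{\gamma_1(n-i)}\big)\le\Theta^4e^{\gamma_1(n-j)}.
$$

These two bounds and (4.2) give the first assertion of the lemma. Inserting them in (3.2), we find
$$
e^{-\gamma_k(n-j)}|\rho_j|\le\epsilon\,e^{o(N)}\Big(e^{\lambda_+j+(\gamma_1-\gamma_k)(n-j)}+e^{(2\gamma_1-\gamma_k)(n-j)}\Big)\le\epsilon\,e^{\kappa_kN+o(N)}.
$$
By (4.2), this is at most $e^{-\sigma N}$ for large $b$. ∎

## Appendix II. Entropy and separation of orbits

We prove Lemma 5 by a standard kind of recurrence argument. Let $H>0$ be the entropy of $\mu$, and let $\Lambda\ge2$ be a Lipschitz constant of $M$. Write
$$
\mathcal B_p(y,\varrho)=\{y':\operatorname{dist}(M^iy,M^iy')<\varrho\ \text{ for }0\le i<p\}.
$$
The Brin–Katok theorem [21] states that, for $\mu$-almost every $y$, the lower and upper limits in $p$ of $-p^{-1}\log\mu(\mathcal B_p(y,\varrho))$ both increase to $H$ as $\varrho\downarrow0$.

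Fix $\eta>0$ and put $\beta=\min(1,\eta/(2\log\Lambda))$. Choose $\varsigma>0$ with $H+\varsigma<(H-\varsigma)(1+\beta)$. There are $\varrho>0$ and a set $G$ of positive measure such that, for all large $p$ and all $y\in G$,
$$
\mu(\mathcal B_p(y,\varrho))\ge e^{-(H+\varsigma)p},\qquad \mu(\mathcal B_p(y,4\varrho))\le e^{-(H-\varsigma)p}.
$$

Let $E_p=\{y\in G:\operatorname{dist}(M^py,y)\le e^{-\eta p}\}$. Choose a maximal set of points of $E_p$ whose balls $\mathcal B_p(y,\varrho)$ are disjoint. It has at most $e^{(H+\varsigma)p}$ elements. Every $y'\in E_p$ lies in $\mathcal B_p(y,2\varrho)$ for one of them.

Put $q=\lfloor\beta p\rfloor$. For $i<q$ and large $p$,
$$
\operatorname{dist}(M^{p+i}y,M^iy)\le\Lambda^ie^{-\eta p}<\varrho,
$$
and the same holds for $y'$. Hence $y'\in\mathcal B_{p+q}(y,4\varrho)$. It follows that
$$
\mu(E_p)\le e^{(H+\varsigma)p-(H-\varsigma)(p+q)},
$$
which is summable in $p$.

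Periodic points have measure zero. By the Borel–Cantelli lemma, there are $c_0>0$ and a set $G'$ of positive measure on which $\operatorname{dist}(M^py,y)\ge c_0e^{-\eta p}$ for all $p\ge1$.

By Birkhoff's theorem, for almost every $x$, each time $i\le N$ is followed by a visit to $G'$ at a time $i'=i+o(N)$, uniformly in $i$. For $i<j\le N$ we then have
$$
c_0e^{-\eta N}\le\operatorname{dist}(x_{i'},x_{i'+j-i})\le\Lambda^{o(N)}\operatorname{dist}(x_i,x_j).
$$
Letting $\eta$ tend to zero along a sequence proves the lemma. ∎
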